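\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{On the magnitude of the concentration nonlinearity and the exact threshold of its bistability in the theory of hot electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The change of the carrier concentration under heating of any strength is studied for an arbitrary set of singly and multiply charged centers. It is proved that the steady state is unique if $K\le[M/(M-2)]^2$. Here $K$ measures how unequally heating acts on the recombination channels, and $M$ is the total number of levels on the two kinds of centers that have the most levels. The threshold is exact: for every larger $K$, two stable states with different currents can coexist without impact ionization. Below the threshold, the best possible bound on the differential response of the concentration is found.
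\end{abstract}

\maketitle

An electric field that heats the carriers of a semiconductor changes their mobility, and this is the usual source of nonlinearity of the current-voltage characteristic (CVC) \cite{Conwell}. It also changes their number, because capture depends on the carrier energy while thermal emission is governed by the lattice \cite{Conwell61,CZ}. Gurevich and Volovichev \cite{GV} included the accompanying change in the population of an impurity level and showed that the two effects are in general comparable. Their calculation is of first order in the heating and concerns one single-level trap. The later treatments \cite{VLTG,MG} are also of first order and take one recombination channel at a time.

At strong heating, capture by repulsive centers is known to produce an N-shaped CVC \cite{RW,KK}, whereas multiple steady states of generation and recombination are usually obtained from impact ionization \cite{Scholl}. The statistics of multiply charged centers is due to Sah and Shockley \cite{SS} and has been applied to carrier lifetimes, for instance in Refs.~\cite{KS,ABC}. To my knowledge, it has not been established how strong the mechanism of Ref.~\cite{GV} can become when several channels compete, or whether it can make the CVC multivalued.

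Both questions are answered below, with no restriction on the heating or on the concentrations, energies and cross sections of the centers. The answer depends on one number,
\begin{equation}
\chi=\tfrac12(M-2)\bigl(\sqrt K-1\bigr), \label{chi}
\end{equation}
with $K$ and $M$ defined precisely after Eq.~(\ref{R}). For $\chi\le1$ the steady state is unique. For $\chi<1$ the logarithmic rate of change of the electron concentration is at most $(1+\chi)/(1-\chi)$ times the largest such rate among the electron capture coefficients, and this factor cannot be reduced. For every $\chi>1$ there is a set of centers with two stable steady states.

Some of the ideas come from chemical kinetics. A multiply charged center resembles a multisite phosphorylation cycle, which is known to be bistable \cite{MHK,HR}. Inequality (\ref{tau}) is the classical estimate behind the response bounds of the form $\tanh(\Delta\mu/4k_BT)$ \cite{OGH}. For $M=3$ the extremal example reduces to the cubic equation of the Schl\"ogl model \cite{Schlogl,LDB}, whose critical ratio 9 is well known. What is new here is the exact threshold and response bound for the whole class of centers, with two kinds of carriers coupled by electroneutrality.

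Consider a homogeneous nondegenerate semiconductor with finitely many species $s$ of centers, of concentrations $N_s$. A center holds $k=0,\dots,L_s$ electrons with probabilities $P_{s,k}$. The transition $k-1\leftrightarrow k$ is called the level $i=(s,k)$. Four processes act on it, with the following rates per center: (1) electron capture, $a_in$; (2) electron emission, $e_i$; (3) hole capture, $b_ip$; (4) hole emission, $h_i$. An electron is thus added to the center and removed from it at the rates
\begin{equation}
U_i=a_in+h_i,\qquad D_i=b_ip+e_i .
\end{equation}
A level is \emph{active} if all four coefficients are positive. It is \emph{passive} if it is coupled to one band only, so that either $b_i=h_i=0$ or $a_i=e_i=0$, the other two being positive.

Interband transitions, with the net rate $\gamma np-G$, may also be present. They are counted as one more species with a single active channel, for which formally $a_i=\gamma$, $b_i=e_i=1$, $h_i=G$. At least one active channel is assumed.

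Without heating, the capture coefficients $\bar a_i,\bar b_i$ of every active channel obey detailed balance, $\bar a_i\bar b_in_0p_0=e_ih_i$, where $n_0,p_0$ are the equilibrium concentrations. As in Ref.~\cite{GV}, heating leaves emission unchanged. It multiplies the capture coefficients by arbitrary positive factors,
\begin{equation}
a_i=\lambda_i\bar a_i,\qquad b_i=\nu_i\bar b_i,\qquad \Lambda_i\equiv\lambda_i\nu_i .
\end{equation}
These factors are taken to be independent of $n$ and $p$. This is the case when the carrier temperatures are fixed by the balance, per carrier, between Joule heating and losses to the lattice. Impact ionization and Auger processes are left out.

The kinetic equations are
\begin{align}
\dot P_{s,k}&=I_{s,k}-I_{s,k+1},\nonumber\\
I_{s,k}&=U_{s,k}P_{s,k-1}-D_{s,k}P_{s,k},\label{kin}\\
\dot n&=G-\gamma np-\sum_{i=(s,k)}N_s\bigl(a_inP_{s,k-1}-e_iP_{s,k}\bigr),\nonumber
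\end{align}
with $I_{s,0}=I_{s,L_s+1}=0$. The hole concentration follows from electroneutrality,
\begin{equation}
Q\equiv n-p+\sum_sN_s\sum_kkP_{s,k}=Q_0, \label{Q}
\end{equation}
where $Q_0$ is set by the doping.

In a steady state all $I_{s,k}$ vanish, so that \cite{SS}
\begin{equation}
P_{s,k}/P_{s,k-1}=U_{s,k}/D_{s,k}. \label{P}
\end{equation}
The net recombination rate through the level $i=(s,k)$ is then
\begin{equation}
N_sP_{s,k-1}\frac{a_ib_inp-e_ih_i}{D_i}
=N_sP_{s,k}\frac{a_ib_inp-e_ih_i}{U_i}. \label{J}
\end{equation}
It is zero for a passive level. Put $u=n/n_0$ and $v=p/p_0$. Let $W_i=N_sP_{s,k-1}e_ih_i/D_i$ be the generation rate through an active level, and let $W_i=G$ for the interband channel. The steady states are the solutions of Eq.~(\ref{Q}) together with
\begin{equation}
R\equiv\sum_{i\ {\rm active}}W_i\,(\Lambda_iuv-1)=0. \label{R}
\end{equation}

The \emph{contrast} is $K=\max\Lambda_i/\min\Lambda_i$, the extrema being taken over the active channels. Among the species that have an active channel, let $L_1\ge L_2$ be the two largest values of $L_s$, with $L_2=0$ if there is only one such species. Then $M=\max(2,L_1+L_2)$.

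From now on $Q$ and $W_i$ are regarded as functions of $n$, $p$ and the coefficients through Eq.~(\ref{P}). For a level $j=(s,k')$, put
\begin{equation}
f_j=\sum_{k\ge k'}P_{s,k},\qquad
\theta_j=\frac{a_jn}{U_j},\qquad \varphi_j=\frac{b_jp}{D_j}.
\end{equation}
Thus $0<f_j<1$ is the probability that the level is filled, and $0\le\theta_j,\varphi_j\le1$. Let $[\,\cdot\,]$ equal 1 if the enclosed statement holds and 0 otherwise. By Eq.~(\ref{P}),
\begin{equation}
\frac{\partial\ln P_{s,k}}{\partial\ln(U_j/D_j)}=[k\ge k']-f_j . \label{dP}
\end{equation}
Therefore
\begin{equation}
C_j\equiv\frac{\partial Q}{\partial\ln(U_j/D_j)}
=N_sf_j(1-f_j)(k_+-k_-)>0, \label{C}
\end{equation}
where $k_+$ and $k_-$ are the mean values of $k$ under the conditions $k\ge k'$ and $k<k'$. For the interband channel we set $C_j=\theta_j=\varphi_j=0$. It follows that
\begin{align}
C_n&\equiv\partial Q/\partial\ln n=n+\sum_jC_j\theta_j>0,\nonumber\\
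C_p&\equiv-\partial Q/\partial\ln p=p+\sum_jC_j\varphi_j>0. \label{Cnp}
\end{align}

The positivity of $C_j$ already limits the total change of the concentration. Let $\lambda_-$ and $\lambda_+$ be the smallest and the largest of the numbers $1,\lambda_i$, and define $\nu_\pm$ likewise. Then every steady state satisfies
\begin{equation}
\frac{\nu_-}{\lambda_+\nu_+}\le\frac n{n_0}\le\frac{\nu_+}{\lambda_-\nu_-}. \label{box}
\end{equation}
Indeed, Eq.~(\ref{R}) requires $uv\le1/(\lambda_-\nu_-)$. If the upper bound failed, we would have $u>1/\lambda_-$ and $v<1/\nu_+$. Then $n>n_0$, $p<p_0$, and no ratio $U_j/D_j$ would be below its equilibrium value. This gives $Q>Q_0$, contrary to Eq.~(\ref{Q}). The lower bound follows by reversing the inequalities. When only the electrons are heated, the result is $1/\lambda_+\le n/n_0\le1/\lambda_-$.

To find the differential response, write Eq.~(\ref{R}) as $\Phi=0$, where
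\begin{equation}
\Phi=\ln\frac{uv\sum_iW_i\Lambda_i}{\sum_iW_i}.
\end{equation}
Introduce the shares of a channel in generation and in recombination,
\begin{equation}
g_i=\frac{W_i}{\sum_lW_l},\qquad r_i=\frac{W_i\Lambda_i}{\sum_lW_l\Lambda_l},
\end{equation}
both zero for passive levels. Write $j<i$ if the two levels belong to one species and $j$ is filled first. By Eq.~(\ref{dP}), for levels of the same species
\begin{equation}
S_{ij}\equiv\frac{\partial\ln W_i}{\partial\ln a_j}=\theta_j\bigl([j<i]-f_j\bigr). \label{S}
\end{equation}
For different species, and for the interband channel, $S_{ij}=0$. Hence
\begin{equation}
\rho_j\equiv\frac{\partial\Phi}{\partial\ln a_j}=r_j+\sum_i(r_i-g_i)S_{ij}. \label{rho}
\end{equation}
The quantities $\sigma_j\equiv\partial\Phi/\partial\ln b_j$ have the same form after the exchange $n\leftrightarrow p$, $a\leftrightarrow b$, $e\leftrightarrow h$, $k\to L_s-k$. Since $n$ enters $\Phi$ only through the products $a_jn$, and $p$ only through $b_jp$,
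\begin{equation}
\frac{\partial\Phi}{\partial\ln n}=\sum_j\rho_j\equiv\rho,\qquad
\frac{\partial\Phi}{\partial\ln p}=\sum_j\sigma_j\equiv\sigma .
\end{equation}

Put $\Delta=C_n\sigma+C_p\rho$. Solving the linear equations $dQ=d\Phi=0$, we obtain at any steady state with $\Delta\ne0$
\begin{align}
d\ln n&=-\sum_j\bigl(w_j\,d\ln a_j+w'_j\,d\ln b_j\bigr),\label{resp}\\
w_j&=\frac{\sigma C_j\theta_j+C_p\rho_j}{\Delta},\quad
w'_j=\frac{C_p\sigma_j-\sigma C_j\varphi_j}{\Delta}.\label{w}
\end{align}
By Eq.~(\ref{Cnp}), the weights obey the sum rules
\begin{equation}
\sum_jw_j=1-\frac{\sigma n}{\Delta},\qquad \sum_jw'_j=\frac{\sigma p}{\Delta}. \label{sum}
\end{equation}
The response of $p$ follows from the same exchange of electrons and holes.

It remains to control the signs of $\rho_j$ and $\sigma_j$. The next two estimates hold for all positive $n$ and $p$, whether or not the state is steady. Let $d_i^\pm=\max\{\pm(r_i-g_i),0\}$ and $\tau=\sum_id_i^+=\sum_id_i^-$, and put $\kappa=\sqrt K$.

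First,
\begin{equation}
\tau\le\frac{\kappa-1}{\kappa+1}. \label{tau}
\end{equation}
To see this, let $x$ be the sum of $g_i$ over the channels with $r_i>g_i$. The sum of $r_i$ over these channels equals $x+\tau$ and is at most $Kx/(1-x+Kx)$. Inequality (\ref{tau}) now follows from the identity
\begin{equation*}
\frac{\kappa-1}{\kappa+1}+x-\frac{Kx}{1-x+Kx}
=\frac{(\kappa-1)[1-(\kappa+1)x]^2}{(\kappa+1)(1-x+Kx)} .
\end{equation*}

Second, one can write $\rho_j=\rho_j^+-\rho_j^-$ with $\rho_j^\pm\ge0$ and
\begin{equation}
\sum_j\rho_j^+\ge1-\tau,\qquad \sum_j\rho_j^-\le(M-2)\tau, \label{key}
\end{equation}
where the first inequality is strict if $\tau>0$. For $\tau=0$ this is clear, since $\rho_j=r_j$. For $\tau>0$, assign to each ordered pair of active channels the weight $\pi_{il}=d_i^+d_l^-/\tau$. These weights vanish for $i=l$ and add up to $\tau$. Equation (\ref{rho}) becomes
\begin{align}
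\rho_j&=\min(r_j,g_j)+\sum_{i,l}\pi_{il}X_j^{il},\nonumber\\
X_j^{il}&=[j=i]+S_{ij}-S_{lj}. \label{X}
\end{align}
The terms $\min(r_j,g_j)$ add up to $1-\tau$. It therefore suffices to show, for each pair $i\ne l$, that $X_i^{il}>0$ and that at most $M-2$ of the numbers $X_j^{il}$ are negative, none being below $-1$.

Suppose that $i$ and $l$ belong to different species, $s$ and $s'$. On the species $s$, Eq.~(\ref{S}) gives
\begin{equation*}
X_j^{il}=[j=i]+\theta_j\bigl([j<i]-f_j\bigr).
\end{equation*}
This is positive for $j=i$ and can be negative only for $j>i$. On the species $s'$ we have $X_j^{il}=-\theta_j([j<l]-f_j)$, which can be negative only for $j<l$. On all other species $X_j^{il}=0$. There are thus at most $(L_s-1)+(L_{s'}-1)\le M-2$ negative entries, and none is below $-1$. The count includes the interband channel, which contributes no negative entry.

If $i$ and $l$ belong to the same species $s$, then on that species
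\begin{equation*}
X_j^{il}=[j=i]+\theta_j\bigl([j<i]-[j<l]\bigr),
\end{equation*}
and $X_j^{il}=0$ elsewhere. Here $X_i^{il}\ge1-\theta_i>0$, because $h_i>0$. Negative entries require $i<j<l$, so there are at most $L_s-2\le M-2$ of them, and again none is below $-1$. This proves Eq.~(\ref{key}).

By Eqs.~(\ref{chi}) and (\ref{tau}), $(M-2)\tau\le\chi(1-\tau)$. Together with Eq.~(\ref{key}) and its strictness for $\tau>0$, this gives
\begin{align}
\rho&>0 &&(\chi\le1),\label{pos}\\
\sum_j|\rho_j|&\le\frac{1+\chi}{1-\chi}\,\rho &&(\chi<1).\label{abs}
\end{align}
The same holds for $\sigma$ and $\sigma_j$ by symmetry.

Now fix $\zeta=\ln uv$. By Eq.~(\ref{Cnp}), $Q$ then increases strictly with $n$, from $-\infty$ to $+\infty$. Electroneutrality thus defines a single smooth curve parametrized by $\zeta$. Along it,
\begin{equation}
\frac{d\ln n}{d\zeta}=\frac{C_p}{C_n+C_p},\qquad
\frac{d\Phi}{d\zeta}=\frac{\Delta}{C_n+C_p}.
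\end{equation}
The difference $\Phi-\zeta$ is bounded, so a steady state always exists. For $\chi\le1$ we have $\Delta>0$ on the whole curve. Hence \emph{the steady state is unique whenever}
\begin{equation}
K\le K_c=\left(\frac{M}{M-2}\right)^2, \label{Kc}
\end{equation}
where $K_c=\infty$ for $M=2$.

For $\chi<1$, Eqs.~(\ref{Cnp}), (\ref{w}) and (\ref{abs}) also give
\begin{equation}
\sum_j|w_j|<\frac{1+\chi}{1-\chi}. \label{wb}
\end{equation}
In particular, if only the electrons are heated, to a temperature $T_e$, then
\begin{equation}
\left|\frac{d\ln n}{d\ln T_e}\right|\le\frac{1+\chi}{1-\chi}\,
\max_j\left|\frac{d\ln a_j}{d\ln T_e}\right|. \label{Tb}
\end{equation}

We apply these results to three cases. The last of them shows that Eqs.~(\ref{Kc}) and (\ref{wb}) cannot be improved.

1. Weak electron heating, arbitrary centers.\\
At equilibrium $r_j=g_j$, so that $\rho_j=\sigma_j=g_j$. Detailed balance gives $\theta_j+\varphi_j=1$ for every level. Hence $\Delta$ equals
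\begin{equation}
{\cal C}=n_0+p_0+\sum_sN_s\,{\rm Var}_s\,k ,
\end{equation}
where ${\rm Var}_s\,k$ is the equilibrium variance of the number of electrons on a center. Equation (\ref{resp}) becomes
\begin{equation}
\frac{\delta n}{n_0}=-\sum_j\frac{C_j\theta_j+C_pg_j}{\cal C}\,\frac{\delta a_j}{\bar a_j}. \label{warm}
\end{equation}
The weights are nonnegative, and their sum $1-n_0/{\cal C}$ contains no kinetic coefficient.

For one single-level trap of concentration $N_t$, in the notation of Ref.~\cite{GV}, $C=N_tp_0p_1/(p_0+p_1)^2$. The weight is then $(p_0+C)/(n_0+p_0+C)$. In view of $n_0p_0=n_1p_1$, this is Eq.~(7) of that paper.

2. Single-level centers, arbitrary heating.\\
Here $M=2$ and $\chi=0$ for any number of species. The steady state is always unique. Since all $\rho_j^-$ vanish, the weights $w_j$ are nonnegative, and their sum is less than one. Thus $-d\ln n$ is a fraction of a weighted mean of the $d\ln a_j$, however far the electrons are from equilibrium.

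This state is also stable against homogeneous perturbations. In the variables $n$, $N_sP_{s,1}$ and $-p$, the Jacobian of the kinetic equations is irreducible and has nonnegative off-diagonal entries. Its column sums vanish because $Q$ is conserved. By the Perron--Frobenius theorem, it has a simple zero eigenvalue, which corresponds to changing $Q$, and all its other eigenvalues have negative real parts.

3. Multiply charged centers, $M\ge3$.\\
Fix any $L_1,L_2$ with $L_1+L_2=M$, and any $\kappa>1$. Choose reference concentrations $n_*,p_*$, and put $y=n/n_*$, $z=p/p_*$. We use levels whose rates $(an_*,e,bp_*,h)$ in the heated crystal are, in some common unit,
\begin{align}
\text{level }A:&\quad 2\epsilon\,(\epsilon,\,1,\,1,\,\kappa\epsilon),\nonumber\\
\text{level }B:&\quad (1,\,\epsilon,\,\kappa\epsilon^2,\,\epsilon),\label{ex}\\
\text{passive level}:&\quad (c,\,1,\,0,\,0).\nonumber
\end{align}
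The ratio $abn_*p_*/eh$ equals $1/\kappa$ for $A$ and $\kappa$ for $B$. These rates therefore arise from a crystal in detailed balance, with $n_0p_0=n_*p_*/\kappa$, when electron heating lowers the single coefficient $a_A$ by the factor $K=\kappa^2$. The numbers $\epsilon$ and $\eta$ below are small.

If $L_2\ge1$, take two species with $L_A$ and $L_B$ levels, where $L_A,L_B$ are $L_1,L_2$ in either order. In the first species, of concentration $\eta n_*\epsilon^{1-L_A}$, the last level is $A$ and the others are passive with $c=\epsilon$. In the second, of concentration $\eta n_*\epsilon^{1-L_B}$, the first level is $B$ and the others are passive with $c=1/\epsilon$. The first species is nearly empty and the second nearly full. Up to factors $1+O(\epsilon)$, Eq.~(\ref{P}) gives
\begin{equation*}
P_{L_A-1}=(\epsilon y)^{L_A-1},\qquad P_1=(\epsilon/y)^{L_B-1}
\end{equation*}
for the first and the second species respectively. With the same accuracy, the rates (\ref{J}) through $A$ and $B$ at $z=1$ are
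\begin{equation*}
\eta n_*\epsilon^2y^{L_A-1}(y-\kappa),\qquad
\eta n_*\epsilon^2y^{-L_B}(\kappa y-1).
\end{equation*}

If $L_2=0$, take one species of concentration $\eta n_*$. Its first level is $B$, its last is $A$, and the $M-2$ levels between them are passive with $c=1$. Then $P_{M-1}=y^{M-2}P_1$, and $1/P_1=\sum_{k=0}^{M-2}y^k+O(\epsilon)$.

In both cases, at $z=1$,
\begin{align}
R&=\eta n_*\epsilon^2H(y)\,[\Psi(y)+O(\epsilon)],\label{Rex}\\
\Psi(y)&=\kappa y-1-y^{M-1}(\kappa-y).\label{Psi}
\end{align}
Here $H=y^{-L_B}$ in the first case and $H=P_1/y$ in the second, so $H>0$. The error is uniform, together with its first derivatives, on compact intervals of positive $y$.

To hold $z$ near 1, add a single-level hole trap with rates $(0,0,1,1)$ and concentration $N_t$. It is passive and so affects neither $K$ nor $M$. Its electron occupancy is $f=1/(1+z)$. With $Q_0=n_*-p_*+N_t/2$, electroneutrality reads
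\begin{equation}
n_*(y-1)=(z-1)\left[p_*+\frac{N_t}{2(1+z)}\right]+O(\eta).
\end{equation}
Choose first $\epsilon$ small, then $N_t/n_*$ large, and then $\eta$ small. The function $z(y)$ is then as close to 1 as we please, together with its derivative. Every simple positive root of $\Psi$ therefore yields a steady state, and at this state $dR/dn$, taken along the electroneutrality curve, has the sign of $\Psi'$.

Direct substitution gives
\begin{equation}
\Psi(1/\kappa)<0=\Psi(1)<\Psi(\kappa),\qquad \Psi'(1)=2(1-\chi).
\end{equation}
For $\chi>1$ there are thus roots $y_-\in(1/\kappa,1)$ and $y_+\in(1,\kappa)$ besides $y=1$. Descartes' rule allows at most three positive roots counted with multiplicity. So all three are simple, and $\Psi'(y_\pm)>0$. For example, when $M=4$,
\begin{equation}
\Psi=(y^2-1)(y^2-\kappa y+1),\qquad
y_\pm=\frac{\kappa\pm\sqrt{\kappa^2-4}}2 .
\end{equation}

To test stability, eliminate $p$ by Eq.~(\ref{Q}) and one probability of each species by normalization. Let ${\cal J}$ be the Jacobian of the system (\ref{kin}), and let ${\cal J}'$ be its block for the occupancies at fixed $n$. At $\eta=0$ we have $\dot n=0$, and $p$ depends only on $n$ and $f$. The block ${\cal J}'$ is then block triangular. The hole trap, with $\dot f=1-f-zf$, contributes the eigenvalue $-1-z-fN_t/p_*$. Each other species is an irreducible birth-and-death chain and contributes negative eigenvalues.

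For small $\eta$, all eigenvalues of ${\cal J}$ except one are therefore close to these negative numbers, and the remaining one is real. The Schur determinant formula gives
\begin{equation}
\det{\cal J}=-\frac{dR}{dn}\,\det{\cal J}',
\end{equation}
so the remaining eigenvalue has the sign of $-dR/dn$. The states near $y_\pm$ are asymptotically stable, and the state near $y=1$ is unstable.

Hence \emph{bistability occurs for every $K>K_c$} with suitably chosen centers, and it survives small changes of their parameters. The ratio $p_*/n_*$ is free. For $p_*\ll n_*$ the current is carried by electrons, and its two values at the same field are in a ratio close to $y_+/y_-$.

The same example shows that Eq.~(\ref{wb}) is optimal. Let $\chi<1$, and multiply each $a_j$ by a factor $\alpha_j$ near 1. The limiting equation $\Psi=0$ becomes
\begin{equation}
\kappa\alpha_By-1=\alpha_B\Bigl(\prod\nolimits'\alpha_j\Bigr)y^{M-1}(\kappa-\alpha_Ay),
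\end{equation}
where the product runs over the $M-2$ passive levels of the type (\ref{ex}). Linearizing at $y=\alpha_j=1$ gives
\begin{equation}
w_A=w_B=\frac1{2(1-\chi)},\qquad w_j=-\frac{\kappa-1}{2(1-\chi)},
\end{equation}
the last value applying to each of these passive levels. Thus $\sum_j|w_j|$ approaches $(1+\chi)/(1-\chi)$.

Finally, consider the usual temperature dependences of capture, with cold holes and lattice temperature $T_0$. For an attracting center, $a\propto T_e^{-m}$ with $m$ roughly between 1 and 5 \cite{APY,GV}. If the other active channels are insensitive to heating, then $K=(T_e/T_0)^m$, and multiple steady states require
\begin{equation}
\frac{T_e}{T_0}>\left(\frac M{M-2}\right)^{2/m}.
\end{equation}
For $m=3$ the right side is $2.08$ at $M=3$, where $K_c=9$, and $1.59$ at $M=4$, where $K_c=4$.

For a repulsive center, $a\propto\exp[-(T^*/T_e)^{1/3}]$ \cite{APY,GV}. The two dependences together can give a hysteresis loop. In the limit of case 3, let $A$ be the level of a single attracting donor. Let $B$ be the first level of a double acceptor, with a constant capture coefficient. Let the second acceptor level be passive and repulsive, with a heating factor $\lambda(T_e)$. The donors are nearly empty and the acceptors nearly full, so $W_A$ is constant and $W_B\propto1/(\lambda u^2)$. Equation (\ref{R}) becomes
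\begin{equation}
u-1=qu^2(1-u/K),\qquad q=q_0\lambda(T_e), \label{cubic}
\end{equation}
where $q_0$ is the equilibrium value of $W_A/W_B$.

For $K>9$, the function $q(u)$ defined by Eq.~(\ref{cubic}) has a local maximum $q_{\max}$ and a local minimum $q_{\min}$, located respectively at
\begin{equation}
u=\tfrac14\Bigl[K+3\mp\sqrt{(K-1)(K-9)}\Bigr].
\end{equation}
Three steady states exist when $q_{\min}<q<q_{\max}$. Both limits equal $1/3$ at $K=9$ and decrease with $K$. For large $K$ they are close to $4/K$ and $1/4$.

Suppose that $q$, which grows with $T_e$, is still below $1/3$ when $K=9$ and exceeds $1/3$ at a higher temperature. It then crosses the whole interval. The concentration jumps upward at $q=q_{\max}$ and returns only at the lower temperature where $q=q_{\min}$. Since $T_e$ grows with the field, the CVC is S-shaped.

Thus the concentration mechanism has limits that do not depend on the concentrations or the energies of the centers. Multiple steady states are impossible in two situations: (1) $M=2$, in particular when all centers have a single level; and (2) $M\ge3$ with $K\le[M/(M-2)]^2$. For every other $M$ and $K$, heating alone makes some crystal bistable. Whether a given material is bistable must be decided from its own coefficients, by Eqs.~(\ref{Q}) and (\ref{R}). For multiply charged centers below the threshold, only uniqueness has been proved here, and temporal oscillations are not excluded. Spatially inhomogeneous perturbations have not been considered.

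\begin{thebibliography}{99}
\bibitem{Conwell} E. M. Conwell, \emph{High Field Transport in Semiconductors} (Academic, New York, 1967).
\bibitem{Conwell61} E. M. Conwell, J. Phys. Chem. Solids \textbf{17}, 342 (1961).
\bibitem{CZ} E. M. Conwell and J. Zucker, J. Phys. Chem. Solids \textbf{22}, 141 (1961).
\bibitem{GV} Yu. G. Gurevich and I. N. Volovichev, Phys. Rev. B \textbf{60}, 7715 (1999); arXiv:cond-mat/0201202.
\bibitem{VLTG} I. N. Volovichev, G. N. Logvinov, O. Yu. Titov, and Yu. G. Gurevich, J. Appl. Phys. \textbf{95}, 4494 (2004); arXiv:cond-mat/0401222.
\bibitem{MG} S. Molina-Valdovinos and Yu. G. Gurevich, arXiv:1602.03268.
\bibitem{RW} B. K. Ridley and T. B. Watkins, J. Phys. Chem. Solids \textbf{22}, 155 (1961).
\bibitem{KK} M. S. Kagan and S. G. Kalashnikov, J. Phys. Soc. Jpn. \textbf{21}, Suppl., 537 (1966).
\bibitem{Scholl} E. Sch\"oll, \emph{Nonequilibrium Phase Transitions in Semiconductors} (Springer, Berlin, 1987).
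\bibitem{SS} C.-T. Sah and W. Shockley, Phys. Rev. \textbf{109}, 1103 (1958).
\bibitem{KS} V. A. Kholodnov and P. S. Serebrennikov, Pis'ma Zh. Tekh. Fiz. \textbf{23}, No.~7 (1997).
\bibitem{ABC} \emph{Carrier Emission and Capture Competition mediated A(n)BC Recombination Model in Semiconductors with Multi-Level Defects}, arXiv:2502.16846.
\bibitem{MHK} N. I. Markevich, J. B. Hoek, and B. N. Kholodenko, J. Cell Biol. \textbf{164}, 353 (2004).
\bibitem{HR} J. Hell and A. D. Rendall, arXiv:1404.0394.
\bibitem{OGH} J. A. Owen, T. R. Gingrich, and J. M. Horowitz, Phys. Rev. X \textbf{10}, 011066 (2020); arXiv:1905.07449.
\bibitem{Schlogl} F. Schl\"ogl, Z. Phys. \textbf{253}, 147 (1972).
\bibitem{LDB} S. Liang, P. De Los Rios, and D. M. Busiello, arXiv:2407.11498.
\bibitem{APY} V. N. Abakumov, V. I. Perel, and I. N. Yassievich, \emph{Nonradiative Recombination in Semiconductors} (North-Holland, Amsterdam, 1991).
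\end{thebibliography}

\end{document}
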